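# Bounded swaps suffice: a short proof of the (5/4 + ε)-approximation for degree-constrained partial orientations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cygan and Kociumaka gave a $(5/4+\varepsilon)$-approximation for Upper Degree-Constrained Partial Orientation. It relies on improving sets of logarithmic size and bounded pathwidth, found by colour coding. We give a short proof of their theorem that uses no external result. The proof shows that ordinary local search with swaps of constant size already achieves $5/4+\varepsilon$. Two separate complements show that $5/4$ is tight for such swaps, and that the original algorithm in fact achieves $6/5+\varepsilon$.

## 1. Introduction

An instance of *Upper Degree-Constrained Partial Orientation* (UDPO) is a multigraph $G=(V,E)$ with bounds $d^+,d^-:V\to\mathbb Z_{\ge0}$. An *arc* is an edge with a chosen direction. A set of arcs is *feasible* if it uses each edge at most once and, at every vertex $v$, has out-degree at most $d^+(v)$ and in-degree at most $d^-(v)$. The goal is to find a largest feasible set.

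### Previous results

Gabow [6] introduced UDPO, proved it APX-hard, and gave a $4/3$-approximation by LP rounding. He also observed that it is a 3-set packing problem. The universe $U$ consists of the edges together with $d^+(v)$ copies of a symbol $v^+$ and $d^-(v)$ copies of a symbol $v^-$, for each vertex $v$. An arc $uv$ is represented by any triple consisting of its edge, a copy of $u^+$ and a copy of $v^-$.

Cygan and Kociumaka [2] obtained the ratio $5/4+\varepsilon$ by local search with two rules, governed by a constant $c$.

- **Rule 1** (Cygan [1]). Insert at most $c\log|U|$ disjoint triples into the current packing and remove the triples they meet. The packing must grow, and the intersection graph of the inserted and removed triples must have pathwidth at most $c$.
- **Rule 2.** Pass to a larger feasible set whose underlying edge set differs from the current one in at most $c$ edges.

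Their main theorem [2, Theorem 14] states that for every $\varepsilon>0$ there is a $c$ such that every local optimum $F$ of these rules satisfies $|\mathrm{OPT}|\le(5/4+\varepsilon)|F|$.

The conference version [3] shows that Cygan's algorithm alone achieves $5/4+\varepsilon$, and that the constant-size swaps of Hurkens and Schrijver [7] achieve $4/3+\varepsilon$. To my knowledge, these are the best previous guarantees.

### What is new

Call a feasible set $F$ **$t$-optimal** if there is no feasible set $H$ with $|H|>|F|$ and $|H\setminus F|\le t$.

**Theorem 1.** *Let $k\ge0$ be an integer. In any instance, if $F$ is $10^k$-optimal and $O$ is feasible, then*
$$4|O|-5|F|\le 4\,(6/7)^k\,|O|.$$

**Corollary 2.** *For every $\varepsilon>0$ there is a $t$ such that every $t$-optimal set $F$ satisfies $|\mathrm{OPT}|\le(5/4+\varepsilon)|F|$. Such a set can be found in polynomial time. For $c\ge2t$, a local optimum of either Rule 1 or Rule 2 is $t$-optimal. In particular, the theorem of Cygan and Kociumaka holds.*

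*Proof.* Choose $k$ with $1-(6/7)^k\ge5/(5+4\varepsilon)$ and put $t=10^k$. Theorem 1 gives the ratio.

A set $H$ violating $t$-optimality arises from $F$ by adding at most $t$ arcs and removing fewer. Exhaustive search finds one in time $|E|^{O(t)}$, and there are at most $|E|$ successive improvements.

The change affects fewer than $2t$ edges, so Rule 2 applies. For Rule 1, keep the triples of $F\cap H$ and extend them to a packing that represents $H$. Fewer than $2t$ triples are inserted or removed, so the size and pathwidth conditions hold. ∎

Both earlier versions of the $5/4+\varepsilon$ result use Cygan's bounded-pathwidth local search. The proof in [2] needs his structural analysis and his colour-coding algorithm. It also needs a second conflict graph, a Hurkens–Schrijver bound for that graph, and the orientation algorithm of Frank and Gyárfás [5]. None of these is needed here. The entire proof of Theorem 1 is in Section 2.

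Two ideas are borrowed. The reduction to bounds in $\{0,1\}$ comes from [2], although a direct assignment replaces its case analysis on nine classes of edges. Peeling off size-preserving exchanges and lifting improvements back through them is standard in set packing; see [1] and [2, Lemma 9].

The new step is to include, among these exchanges, the reversal of a whole path of at most three arcs, even if the optimum does not use its middle edge. Counting path ends then gives $5/4$ directly.

## 2. Proof of Theorem 1

### 2.1 Normalizing the instance

To **cancel** an arc $uv\in F\cap O$, remove it from $F$ and $O$, delete its edge, and decrease $d^+(u)$ and $d^-(v)$ by one. A set is feasible in the new instance exactly when adding $uv$ makes it feasible in the old one. Cancelling therefore preserves the feasibility of $O$ and the $t$-optimality of $F$.

Call an instance **unit** if all its bounds are $0$ or $1$.

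**Lemma 3.** *Let $F$ be $t$-optimal and $O$ feasible, with $F\cap O=\emptyset$. By deleting unused edges and splitting vertices, one obtains a unit instance in which the same holds.*

*Proof.* Delete the edges used by neither set. Replace each vertex $v$ by copies $v_i$, for $1\le i\le\max(d^+(v),d^-(v))$. Give $v_i$ out-bound $1$ if $i\le d^+(v)$ and in-bound $1$ if $i\le d^-(v)$. All other bounds are $0$. It remains to attach the ends of the edges to copies.

Let $R$ be the set of arcs of $F$ whose reverses lie in $O$, and let $R'\subseteq O$ be the set of these reverses. At most $\min(d^+(v),d^-(v))$ arcs of $R$ leave $v$, because their reverses enter $v$ in $O$. Attach their tails to distinct copies that have both bounds $1$. Do the same, independently, with the heads of the arcs of $R$ entering $v$. Now $R$ and $R'$ are both feasible.

Since $F$ was feasible, the capacity left unused by $R$ suffices to attach the ends of $F\setminus R$ so that $F$ is feasible. Attach $O\setminus R'$ in the same way, using the capacity left unused by $R'$. These two steps do not interfere, because $F\setminus R$ and $O\setminus R'$ have no edge in common.

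Every feasible set of the new instance is feasible in the old one, so $F$ remains $t$-optimal. ∎

### 2.2 Moves

Consider a unit instance. An arc $uv$ uses three **resources**: its edge and the two **slots** $u^+$ and $v^-$. A set of arcs is feasible exactly when it uses no slot of bound $0$ and no resource twice. A feasible set is a vertex-disjoint union of directed paths and cycles. The *paths of $F$* are its path components with at least one arc.

A **move of size $\ell$** replaces $\ell$ arcs of $F$ by $\ell$ other arcs and leaves a feasible set. It *involves* the resources used by the removed and inserted arcs. Moves are **disjoint** if no resource is involved in two of them. Any collection of disjoint moves can be performed simultaneously.

**Lemma 4.** *If $F$ is $(3\ell+1)t$-optimal and $F'$ arises from $F$ by disjoint moves of size at most $\ell$, then $F'$ is $t$-optimal.*

*Proof.* Suppose that $H$ is feasible, $|H|>|F'|$, and $Z=H\setminus F'$ has at most $t$ arcs. Let $N$ be the set of arcs of $F'$ that share a resource with $Z$. Then $N\subseteq F'\setminus H$, so $|N|<|Z|$.

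Starting again from $F$, perform only the moves that involve a resource used by $Z$. There are at most $3t$ of them. The result $F''$ differs from $F'$ only in arcs that share no resource with $Z$. Hence $(F''\setminus N)\cup Z$ is feasible and has size $|F|-|N|+|Z|>|F|$. It has at most $3t\ell+t$ arcs outside $F$, a contradiction. ∎

### 2.3 Counting path ends

Give a path of $F$ one **mark** if the reverse of its first arc lies in $O$, and one mark if the reverse of its last arc lies in $O$. A path consisting of a single arc thus has zero or two marks. Let $p_i$ be the number of paths with exactly $i$ marks. Call a move **useful** if it inserts an arc of $O$.

**Lemma 5.** *In a unit instance, let $F$ be $2$-optimal and $O$ feasible, with $F\cap O=\emptyset$.*

1. *Reversing a path with two marks is a useful move, and these moves are disjoint.*
2. *There is a family of $s$ disjoint useful moves of size $1$, where*
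$$2|O|-2|F|\le s+p_1+2p_2 .$$

*Proof.* (1) Suppose the path runs from $x$ to $y$. The only new resources needed to reverse it are $x^-$ and $y^+$. The set $F$ uses neither. The two marks show that $O$ uses both, so both have bound $1$. The reversal is therefore a move, and it inserts an arc of $O$. Different paths are vertex-disjoint, so the moves are disjoint.

(2) Call a slot *open* if $O$ uses it and $F$ does not. Every arc uses two slots, so there are at least $2|O|-2|F|$ open slots. Consider an open slot and the arc $o\in O$ that uses it.

*Case A: $F$ uses the edge of $o$.* Write $o=uv$, so that its reverse $vu$ lies in $F$. If the open slot is $u^+$, then $vu$ is the last arc of a path of $F$. If it is $v^-$, then $vu$ is the first arc of a path. Each such slot thus corresponds to its own mark, so there are at most $p_1+2p_2$ of them.

*Case B: $F$ does not use the edge of $o$.* Two of the three resources of $o$ are unused by $F$. The third is used by some arc $f(o)\in F$, since otherwise we could add $o$ to $F$. So $o$ uses just one open slot, and replacing $f(o)$ by $o$ is a useful move.

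The arcs $f(o)$ are distinct, since otherwise we could replace one arc of $F$ by two arcs of $O$. Both $F$ and $O$ are feasible, and $o$ shares a resource with no arc of $F$ except $f(o)$. Hence these moves are disjoint. There is one for each open slot of Case B. ∎

### 2.4 The induction

We prove Theorem 1 by induction on $k$, for all instances at once. The case $k=0$ is trivial. Let $k\ge1$ and write $\Phi=4|O|-5|F|$.

Cancelling an arc increases $\Phi$ by $1$ and decreases $|O|$, so we may assume $F\cap O=\emptyset$. By Lemma 3 we may also assume that the instance is unit.

Let $r$ be the number of paths that have two marks and at most three arcs. **Every other path has at least two arcs per mark.** Hence $p_1+2p_2\le 2r+|F|/2$, and Lemma 5 gives
$$\Phi\le 2s+4r\le 6m,\qquad\text{where } m=\max(s,r).$$

Perform either the $s$ moves of size $1$ or the $r$ reversals, choosing a family of size $m$. The resulting set $F'$ has size $|F|$ and contains at least $m$ arcs of $O$. By Lemma 4 with $\ell=3$, it is $10^{k-1}$-optimal.

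Cancel $m$ arcs of $F'\cap O$ and apply the induction hypothesis:
$$\tfrac76\,\Phi\ \le\ \Phi+m\ =\ 4(|O|-m)-5(|F'|-m)\ \le\ 4\,(6/7)^{k-1}|O| .$$
Multiplying by $6/7$ proves Theorem 1. ∎

This completes the proof of the Cygan–Kociumaka theorem. The remaining two sections are not needed for it.

## 3. The ratio 5/4 is tight for bounded swaps

**Proposition 6.** *For every $t\ge1$, some instance has a nonempty $t$-optimal set $F$ and a feasible set $O$ with $|O|=\frac54|F|$.*

*Proof.* Put $D=t+1$. Regular graphs of every degree at least $2$ and arbitrarily large girth exist [4]. Taking a bipartite double cover gives a $D$-regular bipartite graph $\Gamma$ of girth greater than $t$. Let it have $n$ vertices.

Replace each vertex of $\Gamma$ by a cycle $z_1x_1y_1\cdots z_Dx_Dy_D$, with indices modulo $D$. Replace each edge of $\Gamma$ by a *link* between $x$-vertices of the two corresponding cycles, using every $x$-vertex once. All $x_i$ and $y_i$ have bounds $(d^+,d^-)=(1,1)$. The vertices $z_i$ have bounds $(1,0)$ on the left side of $\Gamma$ and $(0,1)$ on the right side.

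On each left cycle, let $F$ consist of the arcs $z_ix_i$ and $x_iy_i$, and let $O$ consist of the arcs $z_{i+1}y_i$ and $y_ix_i$. On right cycles use the reverses of these arcs. Finally, add all links to $O$, directed from left to right. Both sets are feasible, with $|F|=2Dn$ and $|O|=2Dn+Dn/2$.

Let $H$ be feasible with $|H\setminus F|\le t$. On each cycle, $H$ has at most $2D$ arcs: at most one at each $z_i$, and at most one on each edge $x_iy_i$.

Suppose equality holds on a cycle, say a left one, and $H$ uses the link at $x_i$. Then $z_ix_i\notin H$, so $z_iy_{i-1}\in H$. This forces $y_{i-1}x_{i-1}\in H$, and hence $z_{i-1}x_{i-1}\notin H$. Continuing around the cycle, $H$ contains all $D>t$ arcs $z_jy_{j-1}$. None of them is in $F$, a contradiction.

Thus $H$ has at most $2D-1$ arcs on every cycle touched by one of its links. It has at most $t$ links, so they form a forest in $\Gamma$ and touch at least as many cycles as there are links. Hence $|H|\le 2Dn=|F|$. ∎

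## 4. The original algorithm achieves 6/5 + ε

Let $a$ be the number of edges used by $F$ but not by $O$. The induction of Section 2.4 gives a second inequality.

**Proposition 7.** *Let $\ell\ge1$ and $k\ge0$ be integers, and put $\theta=3\ell/(3\ell+2)$. If $F$ is $(3\ell+1)^k$-optimal and $O$ is feasible, then*
$$\Psi:=2|O|-2|F|-a-\frac{2|F|}{\ell}\ \le\ 2\theta^k|O| .$$

*Proof.* The case $k=0$ is trivial, so let $k\ge1$. Cancelling an arc increases $\Psi$ by $2/\ell$, and splitting leaves it unchanged. We may again assume that $F\cap O=\emptyset$ and that the instance is unit.

A path with exactly one mark has an end arc whose edge is not used by $O$, so $p_1\le a$. Let $r$ count the paths with two marks and at most $\ell$ arcs. Then $p_2\le r+|F|/\ell$. Lemma 5 gives $\Psi\le s+2r\le3m$, where $m=\max(s,r)$.

Perform the corresponding family of $m$ moves. Neither kind of move increases $a$, and by Lemma 4 the result is $(3\ell+1)^{k-1}$-optimal. Cancelling $m$ common arcs and applying induction gives
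$$\Psi/\theta\le\Psi+2m/\ell\le2\theta^{k-1}|O|. \qquad∎$$

We combine this with the following known result, which rests on Cygan's pathwidth analysis [1]. It is used only for Theorem 8.

**Fact** ([2, Lemma 10]). *For every $\eta>0$ there is a constant $c_0$ with the following property. Consider a bipartite graph with sides $A,B$, maximum degree at most $3$, and at most $n$ vertices, where $n\ge2$. Suppose there is no $X\subseteq B$ such that $|N(X)|<|X|\le c_0\log n$ and $X\cup N(X)$ induces a graph of pathwidth at most $c_0$. Then*
$$|B|\le(1+\eta)|A|+\tfrac13\,|\{v\in A:\deg v=3\}| .$$

**Theorem 8.** *For every $\varepsilon>0$ there is a $c$ such that every local optimum $F$ of Rule 1 satisfies $|\mathrm{OPT}|\le(6/5+\varepsilon)|F|$.*

*Proof.* Let $O$ be an optimum and fix $\eta\in(0,1)$. Choose $\ell\ge2/\eta$, then $k$ with $2\theta^k\le\eta$, and then $c\ge\max\{c_0,\,2(3\ell+1)^k\}$. As in the proof of Corollary 2, $F$ is $(3\ell+1)^k$-optimal. Since $|F|\le|O|$, Proposition 7 gives
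$$2(|O|-|F|)\le a+2\eta|O| .$$

Take the current packing for $F$ and any packing for $O$, and discard their common triples. Let $A$ and $B$ be the respective remainders. Their intersection graph has maximum degree at most $3$ and at most $|U|$ vertices. It satisfies the hypothesis of the Fact because Rule 1 does not apply.

A triple of $A$ can have degree $3$ only if $O$ uses its edge, so there are at most $|F|-a$ such triples. The Fact therefore gives
$$3(|O|-|F|)\le|F|-a+3\eta|O| .$$

Adding the two inequalities yields $5(1-\eta)|O|\le6|F|$. Taking $\eta$ small enough proves the theorem. ∎

After capping each bound at the degree of its vertex, Rule 1 runs in polynomial time for fixed $c$ [1, Theorem 3.6]. Hence UDPO has a polynomial-time $(6/5+\varepsilon)$-approximation.

## References

1. M. Cygan. Improved approximation for 3-dimensional matching via bounded pathwidth local search. *FOCS 2013*. arXiv:1304.1424.
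2. M. Cygan and T. Kociumaka. Approximating upper degree-constrained partial orientations. arXiv:1408.6157, 2014.
3. M. Cygan and T. Kociumaka. Approximating upper degree-constrained partial orientations. *APPROX/RANDOM 2015*. doi:10.4230/LIPIcs.APPROX-RANDOM.2015.212.
4. P. Erdős and H. Sachs. Reguläre Graphen gegebener Taillenweite mit minimaler Knotenzahl. *Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe* 12 (1963), 251–257.
5. A. Frank and A. Gyárfás. How to orient the edges of a graph? *Combinatorics (Keszthely, 1976)*, Colloq. Math. Soc. János Bolyai 18, 353–364.
6. H. N. Gabow. Upper degree-constrained partial orientations. *SODA 2006*.
7. C. A. J. Hurkens and A. Schrijver. On the size of systems of sets every $t$ of which have an SDR, with an application to the worst-case ratio of heuristics for packing problems. *SIAM J. Discrete Math.* 2 (1989), 68–72.
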